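\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\setcounter{tocdepth}{1}
\title[Flat functions on real algebraic varieties]
{Flat functions and Schwartz functions on real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elazar and Shaviv proved that the Schwartz functions on a Zariski open subset
of a (possibly singular) affine real algebraic variety are the Schwartz
functions on the variety that are flat at each point of the complement. We
give a simpler proof of this theorem, in full generality. It replaces
uniformization and the theory of composite differentiable functions by
textbook commutative algebra and semi-algebraic geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Schwartz function on $\bR$ may be viewed as a smooth function on the circle
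whose Taylor series at one marked point is zero. More generally, the Schwartz
functions on an open semi-algebraic subset of a Nash manifold are the Schwartz
functions on the manifold whose Taylor series vanish on the complement
\cite[Theorem 5.4.1]{AG}. Elazar and Shaviv \cite{ES} extended this description
to singular varieties. Our goal is to simplify the proof of their theorem.

A \emph{Schwartz function} on an algebraic set $X\subset\bR^n$ is a restriction
of a Schwartz function on $\bR^n$. It is \emph{flat} at $z\in X$ if one of its
smooth extensions has zero Taylor series at $z$. The extension may depend on
$z$, and the difficulty is to find one extension that serves all points of an
algebraic subset $Z$. For this one has to control the smooth functions that
vanish on $X$, and the equations of $X$ need not generate them. On Whitney's
umbrella $x_1^2=x_3x_2^2$, for example, the function $x_1$ vanishes near every
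point of the negative $x_3$-axis, but only in a ball that shrinks as the point
approaches the origin.

In \cite[Appendix A]{ES} the common extension is obtained from four theorems:
uniformization \cite{BM1}, the composite function theorem of Bierstone, Milman
and Paw\l ucki \cite{BMP}, the characterization of semicoherent subanalytic
sets by Bierstone and Milman \cite{BM2}, and Merrien's semicoherence theorem
\cite{Me}. The only later proof we know of, Elazar's for quasi-Nash varieties
\cite{El}, rests on the same subanalytic theory. We use none of these theorems,
and no result of \cite{ES}. The deepest fact we quote is Zariski's theorem that
the completed local rings of a normal variety are domains.

The proof has three steps:
\begin{enumerate}
\item The ideal of Taylor series at $z$ of smooth functions vanishing on $X$
has generators that vanish on $X$ near $z$ and depend semi-algebraically on $z$
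(Lemma \ref{generators}). They come from the annihilator of a single
idempotent.
\item By (1) and the \L ojasiewicz inequality, a function that is flat at each
point of a compact $Z$ has uniformly small extensions to small balls centered
on $Z$ (Lemma \ref{uniform}).
\item A Whitney partition of unity glues these to an extension that is flat on
$Z$ (Proposition \ref{flat-extension}). The local extensions are not required
to be compatible away from $X$, so no Whitney field has to be constructed.
\end{enumerate}
The theorem of Elazar and Shaviv (Theorem \ref{main}) then follows by one point
compactification, as in \cite{ES}.

Several ideas used here are classical. Statement (1) is a form of Merrien's
semicoherence \cite{Me} for algebraic sets, and Lemma \ref{identity} is a
variant of a theorem of Malgrange \cite[Chapter VI, \S3]{Mal}; we prove both
directly. Separating branches by normalization is familiar from Artin and Mazur
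\cite{AM}, and the variety of idempotents comes from the theory of Henselian
rings \cite{R}. Absorbing a polynomial loss by flatness on a smaller set, as in
(2), goes back to H\"ormander \cite{H} and \L ojasiewicz \cite{L}, and is also
used in \cite[\S6]{BMP}. Our contribution is the short proof of (1) and the
direct passage from it to the theorem.

{\bf Structure of this paper:} {\bf Section \ref{prelim}} states the results we
quote. In {\bf Section \ref{affine}} we carry out steps (2) and (3) and deduce
the theorem. Step (1) is algebraic, and is proved in {\bf Appendix
\ref{app}}, which uses only the definitions of Section \ref{affine}.

Functions are real valued, and topological terms refer to the Euclidean
topology unless we write ``Zariski''. The open ball with center $z$ and radius
$r$ is $B(z,r)$, and $d(x,Z)$ is the distance from $x$ to $Z$.

\section{Preliminaries}\label{prelim}

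We need some standard facts from real algebraic geometry (\ref{pre-geom}),
commutative algebra (\ref{pre-alg}) and analysis (\ref{pre-an}).

\subsection{Real algebraic geometry}\label{pre-geom}

\subsubsection{Definitions (following \cite{BCR})}
An \emph{algebraic set} $X\subset\bR^n$ is the zero set of a polynomial (a sum
of squares replaces several equations by one). Its ring of polynomial functions
is $\bR[X]$. A \emph{regular function} on a Zariski open $U\subset X$ is a
quotient $a/b$ of polynomials, where $b$ has no zeros on $U$. A \emph{biregular
isomorphism} is a bijection which, together with its inverse, has regular
coordinates. A \emph{closed embedding} is a biregular isomorphism onto an
algebraic set, and a variety is \emph{affine} if it has one. Every
$U=X\setminus\{g=0\}$ is affine, by means of $x\mapsto(x,1/g(x))$.

\subsubsection{Theorem (Tarski--Seidenberg -- \cite[\S2.2]{BCR})}\label{tarski}
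A set defined from semi-algebraic sets by a first order formula is
semi-algebraic.

A function is called semi-algebraic if its graph is; it need not be continuous.

\subsubsection{Proposition (\cite[\S2.8]{BCR})}\label{dimension}
Semi-algebraic bijections preserve dimension. If $S\neq\emptyset$ is
semi-algebraic, then $\dim(\overline S\setminus S)<\dim S$.

\subsubsection{Proposition (curve selection -- \cite[Proposition 8.1.13]{BCR})}
\label{curve}
If $S$ is semi-algebraic and $w\in\overline S$, then there is an analytic curve
$\gamma$, defined near $0\in\bR$, with $\gamma(0)=w$ and $\gamma(s)\in S$ for
small $s>0$.

\subsubsection{Proposition (\L ojasiewicz inequalities -- \cite[\S2.6]{BCR})}
\label{loj}
Let $f,g$ be continuous semi-algebraic functions on a semi-algebraic set $S$.
There are $C>0$ and an integer $N\geq1$ such that:
\begin{enumerate}
\item $|f|^N\leq C|g|$, if $S$ is compact and $g^{-1}(0)\subset f^{-1}(0)$;
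\item $|f|\leq Cg^N$, if $g$ is a proper map $S\to[1,\infty)$.
\end{enumerate}
Part (2) is the polynomial growth of the semi-algebraic function
$s\mapsto\max_{g\leq s}|f|$.

\subsection{Commutative algebra}\label{pre-alg}
We write $\hat R_{\mathfrak n}$ for the completion of a ring $R$ at a maximal
ideal $\mathfrak n$. An algebra is \emph{finite} if it is finitely generated as
a module.

\subsubsection{Theorem (E. Noether -- \cite[Chapter 13]{Ei})}\label{noether}
Let $R$ be a domain, finitely generated over $\bR$. Then $R$ is finite over a
polynomial subring $\bR[u_1,\dots,u_d]$, and the normalization of $R$ is finite
over $R$.

\subsubsection{Proposition (\cite[\S8]{Mat})}\label{completion}
Let $A$ be a Noetherian ring and $\mathfrak m$ a maximal ideal.
\begin{enumerate}
\item $\hat A_{\mathfrak m}$ is a flat $A$-module.
\item If $R$ is a finite $A$-algebra, then
$R\otimes_A\hat A_{\mathfrak m}=\prod_{\mathfrak n}\hat R_{\mathfrak n}$, where
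$\mathfrak n$ runs over the finitely many maximal ideals above $\mathfrak m$.
\item (Krull) Every ideal $J\subset\hat A_{\mathfrak m}$ equals
$\bigcap_k(J+\mathfrak m^k\hat A_{\mathfrak m})$.
\end{enumerate}

\subsubsection{Theorem (Zariski -- \cite{Z})}\label{zariski}
If $R$ is a normal domain, finitely generated over $\bR$, then
$\hat R_{\mathfrak n}$ is a domain for every maximal ideal $\mathfrak n$.

\subsection{Smooth functions and Fr\'echet spaces}\label{pre-an}
We use Borel's theorem that every formal power series is a Taylor series, the
open mapping and Hahn--Banach theorems, and the fact that closed subspaces of
Fr\'echet spaces, and quotients by them, are Fr\'echet spaces (see \cite{T}).

\subsubsection{Proposition (Whitney's partition of unity --
\cite[Chapter VI, \S1]{St})}\label{whitney}
Let $Z\subset\bR^n$ be closed and non-empty. There are a locally finite smooth
partition of unity $\{\chi_j\}$ on $\bR^n\setminus Z$, balls $B(z_j,s_j)$ with
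$z_j\in Z$, and constants $C_0,C_\alpha$ such that:
\begin{enumerate}
\item $\chi_j$ has compact support in $B(z_j,s_j)\setminus Z$, and
$|\partial^\alpha\chi_j|\leq C_\alpha s_j^{-|\alpha|}$;
\item each $x$ lies in the support of $\chi_j$ for at most $C_0$ indices $j$,
and for these $s_j\leq C_0\,d(x,Z)$.
\end{enumerate}

\subsubsection{Remark}\label{by-zero}
Let $F$ be smooth outside a closed set $Z$, and suppose each $\partial^\alpha F$
is $O(d(x,Z)^2)$ near $Z$. Extended by zero, each $\partial^\alpha F$ has zero
differential at the points of $Z$. Hence $F$ extends by zero to a smooth
function whose Taylor series vanish on $Z$.

\section{The affine case}\label{affine}

\subsection{Definitions (following \cite{ES})}\label{defs}
Let $Z\subset X\subset\bR^n$ be algebraic sets. The space
$\cS(X):=\cS(\bR^n)|_X$ is a Fr\'echet space in the quotient topology. A
function $f:X\to\bR$ is \emph{flat at $z\in X$} if $f=F|_X$ for some
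$F\in C^\infty(\bR^n)$ whose Taylor series $T_zF$ is zero. Put
\begin{align*}
W_Z&:=\{f\in\cS(X)\mid f\text{ is flat at every }z\in Z\},\\
W_Z^{\bR^n}&:=\{F\in\cS(\bR^n)\mid T_zF=0\text{ for every }z\in Z\}.
\end{align*}
On an affine variety these notions are defined through a closed embedding. We
will allow arbitrary closed embeddings, so we need not assume that the choice
is immaterial.

For $z\in X$ put $\hat A_z:=\bR[[x-z]]$ and
$$J_z:=\{T_zG\mid G\in C^\infty(\bR^n),\ G|_X=0\}.$$
By Borel's theorem $J_z$ is an ideal of $\hat A_z$. For $F\in C^\infty(\bR^n)$,
the function $F|_X$ is flat at $z$ if and only if $T_zF\in J_z$. Finally, we
write
$$|F|_{k,z}:=\max_{|\alpha|\leq k}|\partial^\alpha F(z)|,\qquad
\|F\|_{k,z,r}:=\sup_{x\in B(z,r)}|F|_{k,x}.$$

The following key lemma is proved in Appendix \ref{app}.

\subsection{Lemma}\label{generators}
Let $X\subset\bR^n$ be an algebraic set. There are semi-algebraic functions
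$\varepsilon:X\to(0,1]$ and $h_1,\dots,h_p:X\times\bR^n\to\bR$ such that, for
every $z\in X$, the functions $h_i(z,\cdot)$ are smooth on
$B(z,\varepsilon(z))$, they vanish on $X\cap B(z,\varepsilon(z))$, and their
Taylor series at $z$ generate $J_z$.

\subsection{Lemma}\label{lift}
Let $X\subset\bR^n$ be an algebraic set and $k\geq0$. There is a semi-algebraic
function $\rho:X\to(0,1]$ with the following property. If
$F\in C^\infty(\bR^n)$ and $F|_X$ is flat at $z$, then some smooth function $H$
on $B(z,\rho(z))$ vanishes on $X\cap B(z,\rho(z))$ and satisfies
$$|F-H|_{k,z}=0,\qquad \|H\|_{k+1,z,\rho(z)}\leq|F|_{k,z}/\rho(z).$$

Proof: Let $\mathcal H_z$ be the linear span of the functions
$x^\alpha h_i(z,x)$, $|\alpha|\leq k$, on $B(z,\varepsilon(z))$. As
$T_zF\in J_z$, the $k$-jet of $F$ at $z$ is that of an element of
$\mathcal H_z$. Call $r\in(0,\varepsilon(z))$ \emph{good for $z$} if for every
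$H_0\in\mathcal H_z$ there is $H\in\mathcal H_z$ with
$$|H_0-H|_{k,z}=0,\qquad \|H\|_{k+1,z,r}\leq|H_0|_{k,z}/r.$$
All small $r$ are good, since we may choose $H$ as a linear function of the
$k$-jet of $H_0$, which ranges over a finite dimensional space. If $r$ is good,
then so is every smaller radius.

An element of $\mathcal H_z$ is given by a fixed number of real coefficients,
and derivatives are defined by first order formulas. So by Theorem
\ref{tarski} the set of good pairs $(z,r)$ is semi-algebraic. Take $\rho(z)$ to
be half the supremum of the radii that are good for $z$. \qed

\subsection{Lemma (flatness is uniform)}\label{uniform}
Let $X\subset\bR^n$ be an algebraic set and $Z\subset X$ a compact
semi-algebraic set. Let $F\in C^\infty(\bR^n)$ be such that $F|_X$ is flat at
every point of $Z$. Then for every $m\geq1$ there is $r_m>0$ such that, for all
$z\in Z$ and $0<r\leq r_m$, some smooth function $F'$ on $B(z,r)$ satisfies
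$$F'=F\text{ on }X\cap B(z,r),\qquad \|F'\|_{m,z,r}\leq r^m.$$

Proof: We use induction on $\dim Z$, for all $m$ at once, starting from the
empty set. Fix $m$ and take $\rho$ from Lemma \ref{lift} with $k=2m+1$. Below
$C$ denotes constants independent of $z$ and $r$. It suffices to obtain the
bound $Cr^{m+1}$ for all $r$ below a threshold independent of $z$.

Case 1 -- $r\leq\rho(z)$. Take $H$ from Lemma \ref{lift} and put $F':=F-H$. As
$Z$ is compact, $\|F'\|_{k+1,z,r}\leq C/\rho(z)\leq C/r$. The $k$-jet of $F'$
at $z$ is zero, so Taylor's formula gives
$$\|F'\|_{m,z,r}\leq Cr^{k+1-m}/r=Cr^{m+1}.$$

Case 2 -- $r>\rho(z)$. Let $\Gamma$ be the graph of $\rho|_Z$, and put
$$Z':=\{z'\in Z\mid(z',0)\in\overline\Gamma\}.$$
This set is compact and semi-algebraic. Since
$Z'\times\{0\}\subset\overline\Gamma\setminus\Gamma$, Proposition
\ref{dimension} gives $\dim Z'<\dim Z$. If $Z'$ is empty, then $\inf_Z\rho>0$
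and this case does not occur for small $r$. Otherwise apply Proposition
\ref{loj}(1) on $\overline\Gamma$ to the functions $(z,s)\mapsto d(z,Z')$ and
$(z,s)\mapsto s$. We get
$$d(z,Z')^N\leq C\rho(z)\leq Cr.$$
Thus, for $r\leq1$, we have $B(z,r)\subset B(z',r')$ with $z'\in Z'$ and
$r'=Cr^{1/N}$. For small $r$, the induction hypothesis for $Z'$ and the order
$N(m+1)$ gives a function $F'$ on $B(z',r')$, equal to $F$ on
$X\cap B(z',r')$, with
$\|F'\|_{m,z,r}\leq(r')^{N(m+1)}\leq Cr^{m+1}$. \qed

\subsection{Proposition}\label{flat-extension}
Let $X,Z,F$ be as in Lemma \ref{uniform}. Then there is
$\tilde F\in C^\infty(\bR^n)$ such that $\tilde F|_X=F|_X$ and $T_z\tilde F=0$
for every $z\in Z$.

Proof: We may assume that $Z\neq\emptyset$, and that the numbers of Lemma
\ref{uniform} satisfy $1\geq r_1>r_2>\cdots\to0$. Take $\chi_j,z_j,s_j$ as in
Proposition \ref{whitney}. If $r_{m+1}<s_j\leq r_m$, let $F_j$ be the function
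on $B(z_j,s_j)$ given by Lemma \ref{uniform} for this $m$. If $s_j>r_1$, let
$F_j:=F$. Then for all $m$ and $j$,
$$\|F_j\|_{m,z_j,s_j}\leq s_j^m\quad\text{whenever }s_j\leq r_m.$$
Define $\tilde F:=\sum_j\chi_jF_j$ outside $Z$, and $\tilde F:=0$ on $Z$. Each
$F_j$ agrees with $F$ on $X\cap B(z_j,s_j)$, and $F|_Z=0$, so
$\tilde F|_X=F|_X$. If $m\geq|\alpha|$ and $0<C_0\,d(x,Z)\leq r_m$, then the
Leibniz rule gives
$$|\partial^\alpha\tilde F(x)|\leq C_{\alpha,m}\,d(x,Z)^{m-|\alpha|}.$$
Take $m=|\alpha|+2$ and apply Remark \ref{by-zero}. \qed

\medskip
It remains to pass from one embedding to another.

\subsection{Lemma}\label{transport}
For $i=1,2$ let $Z_i\subset X_i\subset\bR^{n_i}$ be algebraic sets and
$U_i:=X_i\setminus Z_i$. Let $\varphi:U_1\to U_2$ be a biregular isomorphism.
Then there is a continuous linear map
$L:W_{Z_2}^{\bR^{n_2}}\to W_{Z_1}^{\bR^{n_1}}$ such that $LF=F\circ\varphi$ on
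$U_1$.

Proof: Write $X_i=\{q_i=0\}$ and $Z_i=\{g_i=0\}$. On
$\Omega_i:=\bR^{n_i}\setminus Z_i$ consider the proper function
$\lambda_i:=1+|x|^2+g_i^{-2}$. By Proposition \ref{loj}(2), every derivative of
a regular function on $\Omega_i$ is $O(\lambda_i^N)$ for some $N$. For the same
reason, each of $\lambda_i$ and $1+|x|+1/d(x,Z_i)$ is bounded by a constant
times a power of the other (omit $1/d$ if $Z_i=\emptyset$). So Taylor's formula
at a nearest point of $Z_i$, and Remark \ref{by-zero} for the converse,
identify $W_{Z_i}^{\bR^{n_i}}$ with the space of smooth functions on $\Omega_i$
for which all the semi-norms $\sup\lambda_i^k|\partial^\alpha F|$ are finite.
They also show that these semi-norms define its topology.

A regular function $a/b$ on $U_i$ extends to the regular function
$ab/(b^2+q_i^2)$ on $\Omega_i$. In this way extend $\varphi$ to
$\Phi:\Omega_1\to\bR^{n_2}$, and $\lambda_1\circ\varphi^{-1}$ to
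$\psi:\Omega_2\to\bR$. Choose $\theta\in C_c^\infty(\bR)$ with $\theta(0)=1$.
For $F\in W_{Z_2}^{\bR^{n_2}}$ put
$$G(y,s):=F(y)\,\theta(s-\psi(y)),\qquad (y,s)\in\Omega_2\times\bR.$$
Every derivative of $G$ is $O(\lambda_2(y)^{-k})$ for all $k$, so $G$ extends
by zero to a smooth function on $\bR^{n_2}\times\bR$. Where $G\neq0$ we have
$1+|s|\leq C\lambda_2(y)^N$, so every derivative is also $O((1+|s|)^{-k})$ for
all $k$. Define
$$LF(x):=G(\Phi(x),\lambda_1(x)),\qquad x\in\Omega_1.$$
By the chain rule every derivative of $LF$ is $O(\lambda_1^{-k})$ for all $k$.
The constants in these bounds are controlled by semi-norms of $F$, so $L$ is
continuous. On $U_1$ we have $\psi\circ\Phi=\lambda_1$, and hence
$LF=F\circ\varphi$. \qed

\subsection{Theorem (Elazar--Shaviv -- \cite[Theorem 3.20]{ES})}\label{main}
Let $Z$ be a Zariski closed subset of an affine real algebraic variety $X$, with
complement $U$. The subspace $W_Z\subset\cS(X)$ is closed. Extension by zero is
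an isomorphism of Fr\'echet spaces $\cS(U)\to W_Z$, and its inverse is
restriction to $U$.

Proof: Fix any closed embeddings $X\subset\bR^n$ and $j:U\to\bR^{n'}$.

By Proposition \ref{completion}(3), the condition $T_zF\in J_z$ is a family of
linear conditions, each involving a finite jet of $F$ at $z$. Hence the
preimage of $W_Z$ in $\cS(\bR^n)$ is closed, and so $W_Z$ is closed in
$\cS(X)$.

Apply Lemma \ref{transport} to $j:X\setminus Z\to j(U)$, with $Z_2=\emptyset$.
We get a continuous map $L:\cS(\bR^{n'})\to W_Z^{\bR^n}$ such that $(LF)|_X$ is
the extension by zero of $F\circ j$. Passing to quotients, extension by zero is
a continuous injection $\cS(U)\to W_Z$. Functions in $W_Z$ vanish on $Z$. So by
the open mapping theorem it remains to show that $f|_U\in\cS(U)$ for every
$f\in W_Z$.

The map $\iota(x):=(x,1)/(1+|x|^2)$ is a biregular isomorphism from $\bR^n$ onto
the sphere $\{(\xi,t)\mid|\xi|^2+t^2=t\}$ without the origin. Its inverse is
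$\pi(\xi,t):=\xi/t$. The sets $\dot X:=\iota(X)\cup\{0\}$ and
$\dot Z:=\iota(Z)\cup\{0\}$ are algebraic and compact: if $X=\{q=0\}$, then
$\dot X$ is cut out on the sphere by $t^Nq(\xi/t)$ for large $N$, and likewise
for $\dot Z$.

Let $f\in W_Z$. Lemma \ref{transport}, applied to
$\pi:\dot X\setminus\{0\}\to X$, gives a smooth function $\dot F$ on
$\bR^{n+1}$ with $T_0\dot F=0$ and $\dot F=f\circ\pi$ on $\iota(X)$. For
$z\in Z$, let $F_z$ be a smooth extension of $f$ with $T_zF_z=0$, and let
$\chi\in C_c^\infty(\{t>0\})$ equal $1$ near $\iota(z)$. The function
$\chi\cdot(F_z\circ\pi)+(1-\chi)\dot F$ shows that $\dot F|_{\dot X}$ is flat at
$\iota(z)$. Thus $\dot F|_{\dot X}$ is flat at every point of $\dot Z$.

By Proposition \ref{flat-extension}, $\dot F|_{\dot X}$ has a smooth extension
whose Taylor series vanish on $\dot Z$. Multiplying by a compactly supported
smooth function equal to $1$ on $\dot X$, we get an extension in
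$W_{\dot Z}^{\bR^{n+1}}$. Lemma \ref{transport}, applied to
$\iota\circ j^{-1}:j(U)\to\dot X\setminus\dot Z$, turns it into an element of
$\cS(\bR^{n'})$ that equals $f\circ j^{-1}$ on $j(U)$. Hence
$f|_U\in\cS(U)$. \qed

\subsection{Corollary (\cite[Theorem 3.25]{ES})}
Every tempered distribution on $U$, i.e. every continuous linear functional on
$\cS(U)$, is the restriction of a tempered distribution on $X$.

Proof: Combine Theorem \ref{main} with the Hahn--Banach theorem. \qed

\appendix
\section{Idempotents and the proof of the key lemma}\label{app}

Here we prove Lemma \ref{generators}. Normalization separates the branches of
$X$, an idempotent selects those that real points approach, and $J_z$ turns out
to be the annihilator of this idempotent.

\subsection{Notation}
Put $A:=\bR[x_1,\dots,x_n]$. For a finite $A$-algebra
$R=A[t_1,\dots,t_l]/\mathfrak q$, let $V(R)\subset\bR^n\times\bR^l$ be the real
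zero set of $\mathfrak q$, and let $\nu:V(R)\to\bR^n$ be the projection. The
points of $V(R)$ are the $\bR$-algebra homomorphisms $R\to\bR$, and another
presentation changes $V(R)$ only by a polynomial isomorphism. The ideal
$\mathfrak q$ contains a monic polynomial $P_i(x,t_i)\in A[t_i]$ of positive
degree for each $i$, so $\nu$ is proper. The completion of $R$ at $w\in V(R)$
is $\hat R_w=\bR[[(x,t)-w]]/(\mathfrak q)$.

\subsection{Lemma}\label{identity}
Let $R$ be a finite $A$-algebra which is a normal domain. There is a non-zero
$\Delta\in R$ with the following property. If $w$ lies in the closure of
$V(R)\setminus\{\Delta=0\}$, and $G\in C^\infty(\bR^{n+l})$ vanishes on $V(R)$,
then the image of $T_wG$ in $\hat R_w$ is zero.

Proof: Take $\bR[u]=\bR[u_1,\dots,u_d]\subset R$ as in Theorem \ref{noether}.
The derivations $\partial_j=\partial/\partial u_j$ extend to the fraction field
$R\otimes_{\bR[u]}\bR(u)$ of $R$. Clearing denominators on generators of $R$, we
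find $0\neq\Delta\in\bR[u]$ such that each $D_j:=\Delta\partial_j$ maps $R$ to
itself. Lift $D_j$ to a polynomial vector field on $\bR^{n+l}$; it preserves
$\mathfrak q$. Along a trajectory of this field, generators of $\mathfrak q$
satisfy a homogeneous linear system of differential equations. So a trajectory
that starts in $V(R)$ stays there, and if $G$ vanishes on $V(R)$, then so does
$D_jG$.

Fix $w$ as in the statement, and translate $u$ so that $u(w)=0$. Let
$\mathfrak a\subset\hat R_w$ be the ideal formed by the images of the series
$T_wG$ with $G|_{V(R)}=0$. It is stable under each $D_j$, so its preimage
$\mathfrak b\subset\bR[[u]]$ is stable under each $\Delta\partial_j$.

Suppose $\mathfrak a\neq0$. The ring $\hat R_w$ is a domain (Theorem
\ref{zariski}), and is finite over $\bR[[u]]$ (Proposition
\ref{completion}(2)). So a monic equation of least degree over $\bR[[u]]$ for a
non-zero element of $\mathfrak a$ has a non-zero constant term, which lies in
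$\mathfrak b$. We may therefore choose a non-zero $a\in\bR[[u]]$ of least order
such that $\Delta^ka\in\mathfrak b$ for some $k\geq0$. Then
$$\Delta^{k+1}\partial_ja
=\Delta\partial_j(\Delta^ka)-k(\partial_j\Delta)\Delta^ka\in\mathfrak b.$$
If $a$ had positive order, some $\partial_ja$ would be non-zero of smaller
order. Hence $a$ is a unit, and $\Delta^k\in\mathfrak a$.

By Proposition \ref{curve} there is an analytic curve $\gamma$ with
$\gamma(0)=w$ and $\gamma(s)\in V(R)\setminus\{\Delta=0\}$ for small $s>0$.
Substitution of $\gamma$ is a homomorphism $\hat R_w\to\bR[[s]]$. It kills
$\mathfrak a$, as $G(\gamma(s))=0$ for small $s>0$. It does not kill
$\Delta^k$, as $\Delta\circ\gamma$ is a non-zero analytic function. This is a
contradiction. \qed

\subsection{Lemma}\label{cover}
Let $X\subset\bR^n$ be an algebraic set. There are a finite $A$-algebra $R$ and
a closed semi-algebraic set $Y\subset V(R)$ such that $\nu(Y)=X$ and
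\begin{equation}\label{kills}
J_{\nu(w)}\text{ maps to zero in }\hat R_w\text{ for every }w\in Y.
\end{equation}

Proof: Call a subset of $X$ \emph{covered} if it equals $\nu(Y)$ for such a
pair $(R,Y)$ satisfying \eqref{kills}. The empty set is covered. A union of two
covered sets is covered, since $V(R_1\times R_2)=V(R_1)\sqcup V(R_2)$, with the
same local rings. By Noetherian induction it suffices to cover an irreducible
algebraic set $X'\subset X$ whose proper algebraic subsets are covered.

Let $R$ be the normalization of $\bR[X']$, take $\Delta$ from Lemma
\ref{identity}, and let $Y$ be the closure of $V(R)\setminus\{\Delta=0\}$. As
$\nu(V(R))\subset X'\subset X$, that lemma gives \eqref{kills}. The rings $R$
and $\bR[X']$ have the same fraction field, so
$R[1/\Delta]\subset\bR[X'][1/b]$ for some non-zero $b\in\bR[X']$. Evaluation at
a point $x\in X'$ with $b(x)\neq0$ therefore defines a point of $Y$ above $x$.
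Thus $X'=\nu(Y)\cup(X'\cap\{b=0\})$ is covered. \qed

\subsection{Proof of Lemma \ref{generators}}
Take $R$ and $Y$ from Lemma \ref{cover}, and put $Y_x:=Y\cap\nu^{-1}(x)$.

Step 1 -- the variety of idempotents. The algebra $R$ is a quotient of
$Q:=A[t]/(P_1,\dots,P_l)$, which is a free $A$-module with a basis of monomials
$\mu_1(t),\dots,\mu_N(t)$. Introduce variables $y_1,\dots,y_N$, put
$e(t,y):=\sum_jy_j\mu_j(t)$, and write in $Q[y]$
$$e^2-e=\sum_jE_j(x,y)\mu_j.$$
For $x\in\bR^n$, let $Q_x:=\bR[t]/(P_1(x,t_1),\dots,P_l(x,t_l))$. This finite
dimensional algebra is a product of local algebras. Its idempotents form the
finite set $M_x:=\{y\in\bR^N\mid E(x,y)=0\}$, which contains $0$. At a point
$y\in M_x$, the Jacobian $\partial E/\partial y$ is the matrix of
multiplication by $2e-1$ on $Q_x$. It is invertible, because $(2e-1)^2=1$. So
the implicit function theorem applies at every real solution of $E=0$.

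Put $A':=A[y]/(E_1,\dots,E_N)$. Then $e$ defines an idempotent of
$R\otimes_AA'$. Choose $K_1,\dots,K_p\in\bR[x,y]$ that generate its annihilator
$K\subset A'$. Evaluating the relations $K_ie=0$ gives
\begin{equation}\label{relation}
K_i(x,y)\,e(t,y)=0\qquad\text{for }(x,t)\in V(R),\ y\in M_x.
\end{equation}

Step 2 -- definition of $h_i$. For $z\in X$, let $y(z)\in M_z$ be the
idempotent that is $1$ in the local factors of $Q_z$ given by the points of
$Y_z$, and $0$ in all other factors. Equivalently, for each complex solution
$t$ of $P_1(z,t_1)=\dots=P_l(z,t_l)=0$, the value $e(t,y(z))$ is $1$ if
$(z,t)\in Y$, and $0$ otherwise. Let $\sigma(z,x)$ be the point of $M_x$
nearest to $y(z)$ if that point is unique, and $0$ otherwise. Define
$$h_i(z,x):=K_i(x,\sigma(z,x)).$$
By Theorem \ref{tarski} the maps $y(z)$, $\sigma$ and $h_i$ are semi-algebraic.
Near $x=z$, the map $\sigma(z,\cdot)$ is the implicit function of $E=0$ through
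$(z,y(z))$. By local uniqueness of implicit functions, $\sigma(z,\cdot)$ is
smooth on any open set on which it is continuous.

Step 3 -- vanishing on $X$. The function $(x,t)\mapsto e(t,\sigma(z,x))$ is
continuous near $Y_z$ and equals $1$ on $Y_z$. As $\nu|_Y$ is proper, it has no
zeros on $Y_x$ for $x$ near $z$. If moreover $x\in X$, then
$Y_x\neq\emptyset$, and \eqref{relation} gives $h_i(z,x)=0$.

Let $\varepsilon(z)$ be the supremum of the $r\in(0,1]$ such that
$\sigma(z,\cdot)$ is continuous on $B(z,r)$ and all $h_i(z,\cdot)$ vanish on
$X\cap B(z,r)$. This is a positive semi-algebraic function with the required
properties. Multiplying by a bump function, we also see that
$T_zh_i(z,\cdot)\in J_z$.

Step 4 -- generation of $J_z$. As $\partial E/\partial y$ is invertible, the
substitution $y\mapsto T_z\sigma(z,\cdot)$ identifies the completion of $A'$ at
$(z,y(z))$ with $\hat A_z$. By Proposition \ref{completion}(1), the sequence
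$$0\longrightarrow K\longrightarrow A'\xrightarrow{\ \cdot e\ }R\otimes_AA'$$
stays exact after tensoring over $A'$ with $\hat A_z$. Hence the series
$T_zh_i(z,\cdot)$ generate the annihilator in $\hat A_z$ of the image $\hat e$
of $e$ in
$$R\otimes_A\hat A_z=\prod_{\mathfrak n\text{ above }z}\hat R_{\mathfrak n}.$$
An idempotent of a local ring is $0$ or $1$, according to its residue. So by
the choice of $y(z)$, the component of $\hat e$ is $1$ at the points of $Y_z$,
and $0$ at all other $\mathfrak n$. By \eqref{kills}, $J_z$ annihilates
$\hat e$. Thus $J_z$ is contained in the ideal generated by the series
$T_zh_i(z,\cdot)$, and Step 3 gives the opposite inclusion. \qed

\end{document}
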